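# STABLE LIMITS OF MARTINGALE TRANSFORMS: NECESSARY AND SUFFICIENT CONDITIONS

Claude

*Autonomous unpublished manuscript*

We study sums $\sum_{t\le n}G_tY_t$, where $(Y_t)$ is i.i.d. and $(G_t)$ is predictable, stationary and ergodic. We determine all pairs of marginal laws for which every such sum has a limit distribution. No regularity of these laws is presupposed, and all indices $\alpha\in(0,2]$ are covered. When our conditions hold, the sums obey the same stable invariance principle as independent summands. When they fail, there is an absolutely regular example with no limit law under any normalization. For centered regularly varying noise, the exact condition is Breiman's tail relation. The result comes from a criterion for general stationary sequences, which extends the Billingsley–Ibragimov theorem to infinite variance. We also give necessary and sufficient conditions for a single, possibly nonstationary, transform.

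## 1. Introduction

The score of the Gaussian quasi likelihood of a GARCH process is, up to a constant factor, a martingale transform

$$S_n=\sum_{t=1}^nG_tY_t. \tag{1.1}$$

Here $Y_t=Z_t^2-1$ is a function of the current innovation, and $G_t$ is a stationary ergodic vector determined by the past. If $G_1$ and $Y_1$ are square integrable, the Billingsley–Ibragimov theorem ([3], Theorem 23.1) gives a normal limit. Apart from ergodicity, its assumptions concern only the marginal laws.

For infinite variance, Mikosch and Straumann ([16], Theorem 3.2) proved that $S_n/a_n$ has an $\alpha$-stable limit under the following assumptions:

- $Y_1$ is regularly varying with index $\alpha\in(0,2)$, centered if $\alpha>1$ and symmetric if $\alpha=1$;
- $E|G_1|^{\alpha+\epsilon}<\infty$ for some $\epsilon>0$;
- $(G_tY_t)$ satisfies a mixing condition with a restriction on the block lengths, and has a positive extremal index.

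They left the limit unidentified, and pointed to the lack of a result as general as the finite variance theorem.

Mixing can be avoided by the principle of conditioning of Durrett and Resnick [8] and Jakubowski [13]. The work closest to ours is that of Jakubowski [14], who combined this principle with ergodic theorems to obtain stable limits for stationary sequences; see also Surgailis [19]. El Machkouri, Jakubowski and Volný [9] applied it to Markov chains whose transition operator has a spectral gap and is uniformly integrable in $L^2$. Our sufficiency proofs use the mechanism of these papers, and we claim no novelty for it. In another direction, Bartkiewicz et al. [1] identify stable limits under mixing and anticlustering conditions, and Tyran-Kamińska [20] characterizes functional convergence through the point process of jumps.

Our aim is to find the exact conditions, and we do so at three levels.

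*First*, Theorem 3.1 characterizes the marginal laws for which ergodicity alone gives a limit law for (1.1). All the assumptions listed above are removed or replaced by necessary ones, including regular variation of the noise.

*Second*, Theorem 3.5 answers the same question for general stationary sequences, in terms of the distribution of the one-step conditional law. The condition is compactness in $L^1$ under ergodicity, and uniform integrability under strong mixing. For martingale transforms the two coincide.

*Third*, Theorem 3.7 treats a single transform with arbitrary normalization. It shows, for instance, that for Pareto-type noise the condition $E|G_1|^\alpha<\infty$ is necessary and sufficient for the invariance principle with the normalization of the noise.

Section 2 contains the tools and Section 3 the results. Section 4 returns to GARCH estimation. The examples that prove necessity are constructed in Section 5.

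## 2. Preliminaries

We write $(u,x)$ for the inner product of $\mathbb R^d$, $\tilde x=x/|x|$, $h(x)=x/(1\vee|x|)$ and $Hf=\int f\,dH$. The symbol $\Rightarrow$ denotes weak convergence in $D([0,\infty),\mathbb R^d)$ with the $J_1$ topology. The letter $C$ stands for constants whose value may change. We will use

$$|e^{i(v,x)}-1-i(v,h(x))|\le3(|x|^2\wedge1),\qquad |v|\le1, \tag{2.1}$$

$$\Big|\prod_t(1+z_t)-\exp\sum_tz_t\Big|\le\sum_t|z_t|^2\qquad\text{if all }|1+z_t|\le1. \tag{2.2}$$

*Domains of attraction.* A sequence with partial sums $S_n$ *has a limit law* if $(S_n-d_n)/c_n$ converges in distribution to a nonconstant vector for some $c_n>0$ and $d_n\in\mathbb R^d$. By convergence of types, this is impossible if two normalized subsequences have nonconstant limits of different types, that is, limits not related by a map $x\mapsto cx+b$ with $c>0$.

If i.i.d. copies $X_t'$ of $X$ have a limit law, it is stable with some index $\alpha\in(0,2]$, and we write $X\in\mathrm{DA}(\alpha)$. Then there are $a_n>0$ and $b_n\in\mathbb R^d$ with

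$$a_n^{-1}\sum_{t\le n}(X_t'-b_n)\xrightarrow{d}\xi,\qquad Ee^{i(u,\xi)}=e^{\psi(u)}. \tag{2.3}$$

We recall the following facts from [10], Chapter XVII, and [18]. Relation (2.3) is equivalent to

$$n\big(Ee^{i(u,X-b_n)/a_n}-1\big)\to\psi(u),\qquad u\in\mathbb R^d. \tag{2.4}$$

The function $\operatorname{Re}\psi$ is homogeneous of degree $\alpha$, and

$$Q(x)=E(|X/x|^2\wedge1)$$

is regularly varying with index $-\alpha$. The sequence $nQ(a_n)$ has a positive limit, so we may assume $nQ(a_n)=1$ for large $n$. If $\alpha<2$, then $P(|X|>x)\sim(1-\alpha/2)Q(x)$. For regular variation we refer to [4].

*Mixing conditions.* Strong mixing and absolute regularity ($\beta$-mixing) have their usual meaning [5], and no rate is imposed. Absolute regularity implies strong mixing, which implies ergodicity.

*The principle of conditioning.* We need the following known form of the principle (cf. [13, 9]).

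**Lemma 2.1.** *Let $(X_{nt})_{t\ge1}$ be adapted to $(\mathcal F_t)$ and put $z_{nt}=E(e^{i(u,X_{nt})}\mid\mathcal F_{t-1})-1$. Let $L$ be a Lévy process with exponent $\psi$. Suppose that, for all $u$ and $T$,*

$$\sup_{s\le T}\Big|\sum_{t\le ns}z_{nt}-s\psi(u)\Big|\xrightarrow{P}0,\qquad\sum_{t\le nT}|z_{nt}|^2\xrightarrow{P}0.$$

*Then $\sum_{t\le n\cdot}X_{nt}\Rightarrow L$.*

*Proof.* Fix $u$ and $T$. The products $\Pi_k=\prod_{t\le k}(1+z_{nt})$ are predictable. By (2.2), $\Pi_{[ns]}\to e^{s\psi(u)}$ uniformly on $[0,T]$ in probability.

Replace $X_{nt}$ by $0$ from the first $t$ with $|\Pi_t|<|e^{T\psi(u)}|/2$ onward. With probability tending to one, nothing changes up to time $nT$. After this change, $\exp\{i(u,\sum_{t\le k}X_{nt})\}/\Pi_k$ is a bounded martingale. For stopping times $\sigma_n\le\tau_n\le nT$ with $(\tau_n-\sigma_n)/n\to s$, optional sampling gives

$$E\Big[\exp\Big\{i\Big(u,\sum_{\sigma_n<t\le\tau_n}X_{nt}\Big)\Big\}\,\Big|\,\mathcal F_{\sigma_n}\Big]\to e^{s\psi(u)}\quad\text{in }L^1.$$

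Deterministic times give convergence of the finite-dimensional distributions. The case $s=0$ gives Aldous' tightness condition ([15], Theorems 16.10 and 16.11). □

## 3. Stable limits for martingale transforms

### 3.1. Basic assumptions

Let $(\mathcal F_t)_{t\ge0}$ be a filtration. The real variable $Y_t$ is $\mathcal F_t$-measurable and independent of $\mathcal F_{t-1}$, and has law $F$. The $\mathbb R^d$-valued vector $G_t$ is $\mathcal F_{t-1}$-measurable. If $(G_t)$ is strictly stationary with marginal law $H$, we call (1.1) a *transform with marginals $(F,H)$*. It is *ergodic* if $(G_t)$ is. This setting includes that of [16], where the filtration is generated by the noise.

Let $Y\sim F$ and $G\sim H$ be independent, and put $X=GY$. To exclude trivial cases, assume that $P(Y\ne0)>0$ and that $G$ is not constant. Besides $Q$, we use

$$V(x)=E((Y/x)^2\wedge1),\qquad \bar F(x)=P(|Y|>x),\qquad Q_K(x)=E[|X/x|^2\wedge1;\,|G|>K].$$

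Our conditions are the following.

**B.1.** $X\in\mathrm{DA}(\alpha)$ for some $\alpha\in(0,2]$.

**B.2.** $\lim_{K\to\infty}\limsup_{x\to\infty}Q_K(x)/Q(x)=0$.

**B.3.** If $\alpha>1$, then $EY=0$. If $\alpha=1$, then $E[Y;|Y|\le x]=O(xP(|X|>x))$ as $x\to\infty$.

Since $x^2Q_K(x)=2\int_0^xyP(|X|>y,|G|>K)\,dy$, under B.1 with $\alpha<2$ condition B.2 is equivalent to

$$\lim_{K\to\infty}\limsup_{x\to\infty}P\big(|G|>K\ \big|\ |GY|>x\big)=0.$$

In words, large products are caused by the noise.

### 3.2. Main result

**Theorem 3.1.** *For arbitrary laws $F$ and $H$ as above, the following statements are equivalent.*

(i) *Conditions* B.1–B.3 *hold.*

(ii) *There are constants $a_n,b_n$ and a nonconstant stable Lévy process $L$ such that every ergodic transform with marginals $(F,H)$ satisfies*

$$a_n^{-1}\big(S_{[n\cdot]}-[n\cdot]\,b_n\big)\Rightarrow L. \tag{3.1}$$

(iii) *Every transform with marginals $(F,H)$ in which $(G_t)$ is absolutely regular and independent of $(Y_t)$ has a limit law.*

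*In this case $a_n$, $b_n$ and the exponent $\psi$ of $L$ can be taken from* (2.3).

In (iii), the normalization and the limit may depend on the transform. Thus mixing is not needed when B.1–B.3 hold, and absolute regularity without a rate does not help when they fail.

For noise in a domain of attraction, both the condition and the limit are explicit.

**Corollary 3.2.** *Let $Y\in\mathrm{DA}(\alpha)$ with $\alpha\in(0,2]$. Assume $EY=0$ if $\alpha>1$, and $E[Y;|Y|\le x]=O(x\bar F(x))$ if $\alpha=1$. Then the statements of Theorem 3.1 hold if and only if*

$$E|G|^\alpha<\infty\qquad\text{and}\qquad Q(x)/V(x)\to E|G|^\alpha. \tag{3.2}$$

*For $\alpha<2$, the last relation means $P(|GY|>x)\sim E|G|^\alpha\bar F(x)$.*

*Choose $a_n$ such that $a_n^{-1}\sum_{t\le n}(Y_t-m_n)$ has a nonconstant limit, with exponent $\psi_Y$. Here $m_n=0$ for $\alpha\ne1$ and $m_n=E[Y;|Y|\le a_n]$ for $\alpha=1$. Under* (3.2), *every ergodic transform satisfies* (3.1) *with*

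$$\psi(u)=E\,\psi_Y((u,G)), \tag{3.3}$$

*and with $b_n=0$ for $\alpha\neq1$, $b_n=m_nEG$ for $\alpha=1$.*

**Remark 3.3.** Breiman's lemma [6] gives (3.2) if $\alpha<2$ and $E|G|^{\alpha+\epsilon}<\infty$. Hence Corollary 3.2 contains the limit theorem of [16].

By dominated convergence, $E|G|^\alpha<\infty$ alone gives (3.2) if $\alpha=2$, or if $\alpha<2$ and

$$y^\alpha\bar F(y)\le Cx^\alpha\bar F(x),\qquad0<y\le x; \tag{3.4}$$

compare Denisov and Zwart [7]. Condition (3.4) holds, for example, when $\bar F(x)\sim cx^{-\alpha}(\log x)^\beta$ with $\beta\ge0$.

In general the moment condition is not enough. Suppose $\alpha<2$, $E|Y|^\alpha<\infty$ and $G\overset d=|Y|$. For $x>K^2$ we have $P(|GY|>x)\ge2P(|GY|>x,G\le K)$, so (3.2) fails. Some absolutely regular transform with these marginals therefore has no limit law.

**Remark 3.4.** Regular variation of the noise is not necessary, because of the cancellation effect studied in [12]. Let $\alpha<2$ and let $Y$ be symmetric with $\bar F(x)=x^{-\alpha}(1+\epsilon\sin(\pi\log x))$ for $x\ge1$, where $\epsilon>0$ is small. Let $G\in\{1,e\}$ with $P(G=1)=e^\alpha P(G=e)$. Then $P(|X|>x)=2P(G=1)x^{-\alpha}$ for $x\ge e$, and B.1–B.3 hold.

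### 3.3. A criterion for general stationary sequences

Let $H$ now be a probability measure on a standard Borel space $\mathbb E$, and let $\kappa$ be a probability kernel from $\mathbb E$ to $\mathbb R^d$. An adapted sequence $(X_t)$ is an *$(H,\kappa)$-sequence* if

$$P(X_t\in\cdot\mid\mathcal F_{t-1})=\kappa(G_t,\cdot)$$

for a predictable, strictly stationary sequence $(G_t)$ with marginal law $H$. We call it ergodic, strongly mixing or absolutely regular when $(G_t)$ is. Every two-sided stationary sequence has this form, with $G_t$ the conditional law of $X_t$ given the past.

Let $X$ have law $\int\kappa(g,\cdot)H(dg)$. Let $\varphi$ and $\varphi_g$ be the characteristic functions of $X$ and $\kappa(g,\cdot)$. If (2.3) holds, define

$$\Delta_{n,u}(g)=n\big(\varphi_g(u/a_n)-\varphi(u/a_n)\big).$$

**Theorem 3.5.** (a) *Every ergodic $(H,\kappa)$-sequence has a limit law if and only if $X\in\mathrm{DA}(\alpha)$ for some $\alpha$ and $\{\Delta_{n,u}:n\ge1\}$ is relatively compact in $L^1(H)$ for each $u$.*

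(b) *Every strongly mixing $(H,\kappa)$-sequence has a limit law if and only if $X\in\mathrm{DA}(\alpha)$ for some $\alpha$ and $\{\Delta_{n,u}:n\ge1\}$ is uniformly integrable for each $u$. The same is true for absolutely regular sequences.*

*If the condition holds, the partial sums of every sequence in the class satisfy* (3.1) *with $a_n,b_n,\psi$ from* (2.3). *If it fails, there is a counterexample in which, given $(G_t)$, the $X_t$ are independent with laws $\kappa(G_t,\cdot)$.*

**Remark 3.6.** For square integrable martingale differences with nonzero variance, $\Delta_{n,u}$ converges in $L^1(H)$, by dominated convergence. So part (a) contains the Billingsley–Ibragimov theorem.

*Proof of sufficiency in Theorem 3.5.* Put

$$f_{n,u}(g)=n\big(e^{-i(u,b_n)/a_n}\varphi_g(u/a_n)-1\big)=e^{-i(u,b_n)/a_n}\Delta_{n,u}(g)+Hf_{n,u}. \tag{3.5}$$

By (2.4), $Hf_{n,u}\to\psi(u)$. Hence $\{f_{n,u}\}_n$ is relatively compact, or uniformly integrable, exactly when $\{\Delta_{n,u}\}_n$ is.

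We apply Lemma 2.1 to $X_{nt}=(X_t-b_n)/a_n$, for which $z_{nt}=f_{n,u}(G_t)/n$. Since $|f_{n,u}|\le2n$, uniform integrability gives

$$n^{-1}H|f_{n,u}|^2\le R^2/n+2H\big(|f_{n,u}|1_{\{|f_{n,u}|>R\}}\big)\to0 \tag{3.6}$$

as $n\to\infty$ and then $R\to\infty$. This yields the second condition of the lemma.

Let $f_n$ be the positive or negative part of the real or imaginary part of $f_{n,u}$. For fixed $s$,

$$n^{-1}\sum_{t\le ns}f_n(G_t)-sHf_n\to0\quad\text{in }L^1.$$

In case (a) this holds because ergodic averages are $L^1$ contractions, so the mean ergodic theorem is uniform on compact sets. In case (b), truncate $f_n$ at level $R$. The variance of the truncated average is at most $CR^2$ times a Cesàro mean of the mixing coefficients. The remainder is uniformly small in $L^1$ for large $R$.

By monotonicity in $s$, the convergence in probability is locally uniform in $s$. Lemma 2.1 now applies. □

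Necessity is proved in Section 5.

### 3.4. Proofs of Theorem 3.1 and Corollary 3.2

*Proof of Theorem 3.1.* A transform is an $(H,\kappa)$-sequence, with $\kappa(g,\cdot)$ the law of $gY$. Let $\varphi_Y$ be the characteristic function of $Y$, and put $\zeta_n(r)=n(\varphi_Y(r/a_n)-1)$. Then

$$\Delta_{n,u}(g)=\zeta_n((u,g))-E\zeta_n((u,G)).$$

We begin with two observations. First, $V(x/r)\le(1\vee r^2)V(x)$ and $Q(x)=EV(x/|G|)$. It follows that $V\le CQ$, and that B.2 implies $Q\le CV$.

Second, under B.1, condition B.3 is equivalent to

$$Eh(Y/x)=O(Q(x)),\qquad x\to\infty. \tag{3.7}$$

Indeed, $\bar F\le CQ$. By Karamata's theorem, $xEh(Y/x)$ differs by $O(xQ(x))$ from $0$ if $\alpha<1$, from $E[Y;|Y|\le x]$ if $\alpha=1$, and from $EY$ if $\alpha>1$. In the last case $xQ(x)\to0$.

(i) *implies* (ii). We have $|Eh(Y/x)|\le CV(x)$ for all $x>0$. For large $x$ this follows from (3.7), and for bounded $x$ it is trivial. By (2.1),

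$$|\zeta_n(r)|\le CnV(a_n/|r|). \tag{3.8}$$

Consequently

$$E\big[|\zeta_n((u,G))|;\,|G|>K\big]\le C(1\vee|u|^2)\,nQ_K(a_n). \tag{3.9}$$

By B.2, the right-hand side tends to $0$ as $K\to\infty$, uniformly in $n$.

Relation (3.8) also gives $\limsup_n\sup_{|r|\le\delta}|\zeta_n(r)|\le C\delta^\alpha$ for every $\delta>0$. By the Cauchy–Schwarz inequality,

$$|\zeta_n(r+r')-\zeta_n(r)-\zeta_n(r')|=n\big|E(e^{irY/a_n}-1)(e^{ir'Y/a_n}-1)\big|\le2|\zeta_n(r)\zeta_n(r')|^{1/2}.$$

So $(\zeta_n)$ is bounded and equicontinuous on compact sets. The Arzelà–Ascoli theorem and (3.9) show that $\{\Delta_{n,u}\}_n$ is relatively compact in $L^1(H)$. Theorem 3.5(a) gives (ii).

It is immediate that (ii) implies (iii).

(iii) *implies* (i). The counterexamples in Theorem 3.5(b) can be realized as $G_tY_t$ with $(Y_t)$ independent of $(G_t)$. Hence B.1 holds, and $\{\Delta_{n,u}\}_n$ is uniformly integrable for each $u$.

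For $|u|\le1$, the variables $-\operatorname{Re}\zeta_n((u,G))$ are nonnegative and have mean at most $2nQ(a_n)\le C$. They are therefore uniformly integrable, and

$$\sup_n nE[1-\cos(u,X/a_n);\,|G|>K]\to0,\qquad K\to\infty.$$

Integrate over $|u|\le1$, using dominated convergence and the inequality $|x|^2\wedge1\le C\int_{|u|\le1}(1-\cos(u,x))\,du$. We obtain $\sup_nnQ_K(a_n)\to0$. By monotonicity of $Q_K$ and $Q$, this is B.2.

Put $\mu_n=nEh(Y/a_n)$. Since $nV(a_n)\le C$, we have $\zeta_n(r)=ir\mu_n+O(1)$, locally uniformly in $r$. Let $G'$ be an independent copy of $G$. Boundedness of $E|\Delta_{n,u}(G)-\Delta_{n,u}(G')|$ implies

$$|\mu_n|\,E\big[|(u,G-G')|;\ |G|,|G'|\le K\big]=O(1).$$

The expectation is positive for suitable $u$ and $K$, so $(\mu_n)$ is bounded.

Finally, $|h(\lambda y)-\lambda h(y)|\le y^2\wedge1$ for $0<\lambda\le1$. For $a_n\le x<a_{n+1}$, taking $\lambda=a_n/x$ gives $|Eh(Y/x)|\le C/n$. This proves (3.7), and hence B.3. □

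*Proof of Corollary 3.2.* By bounded convergence,

$$\frac{Q(x)-Q_K(x)}{V(x)}\to E[|G|^\alpha;|G|\le K].$$

Since B.2 implies $Q\le CV$, it follows that B.2 is equivalent to (3.2). The tail form of (3.2) follows from Karamata's theorem and the monotone density theorem. It remains to derive B.1, B.3 and (3.3) from (3.2).

The proof of (3.7), with $V$ in place of $Q$, gives $Eh(Y/x)=O(V(x))$. So (3.8) and (3.9) hold for the present $a_n$. Also $nm_n/a_n=O(1)$, and therefore

$$\zeta_n(r)-irnm_n/a_n\to\psi_Y(r),\qquad|\psi_Y(r)|\le C|r|^\alpha.$$

Substitute $r=(u,G)$ and take expectations, using bounded convergence on $\{|G|\le K\}$ and (3.9) on the complement. This gives

$$n(\varphi(u/a_n)-1)-in(u,b_n)/a_n\to E\psi_Y((u,G)).$$

As $nb_n/a_n$ is bounded, (2.4) holds with exponent (3.3). The limit is nonconstant because $\operatorname{Re}\psi_Y(r)<0$ for $r\neq0$. Since $Q\sim E|G|^\alpha V$, the index is $\alpha$. Thus B.1 and B.3 hold. □

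### 3.5. A single martingale transform

Theorem 3.1 concerns a class of transforms, and its counterexamples use a filtration larger than that of the noise. We now fix one transform, with any filtration, and drop stationarity of $(G_t)$.

In this subsection $\bar F$ is regularly varying with index $-\alpha\in(-2,0)$, and $P(Y>x)/\bar F(x)\to p=1-q$. As in [16], $Y$ is centered if $\alpha>1$ and symmetric if $\alpha=1$. The classical expansion of $\varphi_Y$ then reads

$$\varphi_Y(r/x)-1=\bar F(x)\big(p\chi(r)+q\chi(-r)+o(1)\big),\qquad x\to\infty, \tag{3.10}$$

locally uniformly in $r$. Here $\chi(r)=-\pi|r|/2$ for $\alpha=1$, and otherwise

$$\chi(r)=\int_0^\infty(e^{iry}-1-iry1_{\{\alpha>1\}})\,\alpha y^{-\alpha-1}dy.$$

Let $\Gamma$ be a finite measure on $\mathbb S^{d-1}$, symmetric if $\alpha=1$. Let $L_\Gamma$ be the stable Lévy process with exponent $\int\chi((u,v))\Gamma(dv)$. Its jumps of length greater than $\epsilon$ with direction in $B$ occur at rate $\epsilon^{-\alpha}\Gamma(B)$. For constants $c_n>0$, define

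$$\Gamma_{n,s}=\sum_{t\le ns,\ G_t\ne0}\bar F(c_n/|G_t|)\big(p\delta_{\tilde G_t}+q\delta_{-\tilde G_t}\big).$$

**Theorem 3.7.** *The following statements are equivalent.*

(a) *$S_{[n\cdot]}/c_n\Rightarrow L_\Gamma$, and $\max_{t\le ns}|G_t|/c_n\xrightarrow{P}0$ for every $s$.*

(b) *$\Gamma_{n,s}\phi\xrightarrow{P}s\,\Gamma\phi$ for every $s$ and every continuous $\phi$ on $\mathbb S^{d-1}$.*

*Under* (3.4), *the second requirement in* (a) *follows from the first.*

This is a stable counterpart of the necessary conditions in the martingale invariance principle; cf. [17].

*Proof.* Assume (b). By monotonicity, the convergence is locally uniform in $s$. The limit is continuous in $s$, so $\max_{t\le ns}\bar F(c_n/|G_t|)\to0$ in probability. This gives the second requirement in (a). By (3.10), the conditions of Lemma 2.1 hold for $X_{nt}=G_tY_t/c_n$, which gives the first.

Now assume only that $S_{[n\cdot]}/c_n\Rightarrow L_\Gamma$. Fix $s$ and a continuous $\phi$ with values in $[1/2,1]$, and put $c=s\,\Gamma\phi$. With $X_t=G_tY_t$, define

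$$N_n(\epsilon)=\sum_{t\le ns}\phi(\tilde X_t)1_{\{|X_t|>\epsilon c_n\}}.$$

Let $\Lambda_n(\epsilon)$ be the sum of the conditional expectations of these terms given $\mathcal F_{t-1}$. By $J_1$ convergence, $N_n(\epsilon)$ converges in distribution to a compound Poisson variable with mean $c\epsilon^{-\alpha}$ and variance at most $c\epsilon^{-\alpha}$.

Stop both sums when the first one reaches $R$. The difference of the stopped sums has mean zero and second moment at most $R+1$. Thus

$$P(|N_n(\epsilon)-\Lambda_n(\epsilon)|>y)\le P(N_n(\epsilon)\ge R)+(R+1)/y^2.$$

Taking $R=(c+1)\epsilon^{-\alpha}$ and $y$ a small multiple of $\epsilon^{-\alpha}$, we obtain

$$\lim_{\epsilon\downarrow0}\limsup_nP\big(|\epsilon^\alpha\Lambda_n(\epsilon)-c|>\delta\big)=0,\qquad\delta>0. \tag{3.11}$$

If the second requirement in (a) holds, regular variation gives $\epsilon^\alpha\Lambda_n(\epsilon)=(1+o_P(1))\Gamma_{n,s}\phi$ for each fixed $\epsilon$. Then (3.11) proves (b), since these $\phi$ span the continuous functions.

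For the last assertion take $\phi=1$. For integer $R$, the same stopping argument gives

$$E(\Lambda_n(1)\wedge y)\le E(N_n(1)\wedge R)+yP(N_n(1)\ge R).$$

Let $n$, $R$ and $y$ tend to infinity, in this order. Every distributional limit point $\Lambda(1)$ of $\Lambda_n(1)$ in $[0,\infty]$ then satisfies

$$E\Lambda(1)\le c. \tag{3.12}$$

Let $v_{n1}\ge v_{n2}\ge\cdots$ be the terms $\bar F(c_n/|G_t|)$ of $\Lambda_n(1)$, followed by zeros. Any subsequence has a further one along which $(v_{nr})_r$ and $(\Lambda_n(1/j))_j$ converge jointly in distribution in $[0,\infty]^{\mathbb N}$. Call the limits $(v_r)$ and $(\Lambda(1/j))$, and put $A=\Lambda(1)-\sum_rv_r\ge0$.

A term $v=\bar F(x)$ of $\Lambda_n(1)$ corresponds to the term $\epsilon^\alpha\bar F(\epsilon x)$ of $\epsilon^\alpha\Lambda_n(\epsilon)$. For $\epsilon\le1$ the latter is at most $\epsilon^\alpha$, and it is at most $Cv$ by (3.4). By regular variation it is also at most $(1+\omega_\epsilon(v))v$, where $\omega_\epsilon$ is continuous and nondecreasing with $\omega_\epsilon(0)=0$. Hence, for $i<l$,

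$$\epsilon^\alpha\Lambda_n(\epsilon)\le i\epsilon^\alpha+C\sum_{i<r\le l}v_{nr}+(1+\omega_\epsilon(v_{nl}))\Big(\Lambda_n(1)-\sum_{r\le l}v_{nr}\Big).$$

For $\epsilon=1/j$ this inequality passes to the limit in $n$. Letting $l$, $j$ and $i$ tend to infinity in turn gives $\limsup_jj^{-\alpha}\Lambda(1/j)\le A$ almost surely. By (3.11), $A\ge c$ almost surely. Now (3.12) forces $v_1=0$, which is the second requirement in (a). □

**Corollary 3.8.** *Let $(G_t)$ be stationary and ergodic, and let $n\bar F(a_n)\to1$.*

(i) *If $S_{[n\cdot]}/a_n\Rightarrow L_\Gamma$ for some $\Gamma$, then $E|G|^\alpha<\infty$. Under* (3.4) *the converse holds.*

(ii) *Let $E|G|^\alpha<\infty$ and $\Gamma_0=E[|G|^\alpha(p\delta_{\tilde G}+q\delta_{-\tilde G})]$. Then $S_{[n\cdot]}/a_n\Rightarrow L_{\Gamma_0}$ if and only if*

$$\sum_{t\le n}\bar F(a_n/|G_t|)\xrightarrow{P}E|G|^\alpha. \tag{3.13}$$

*Proof.* We have $n\bar F(a_n/r)\to r^\alpha$ uniformly on $(0,K]$. By the ergodic theorem, the part of $\Gamma_{n,s}\phi$ coming from $|G_t|\le K$ converges to

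$$sE\big[|G|^\alpha(p\phi(\tilde G)+q\phi(-\tilde G));\,|G|\le K\big].$$

For $s=1$ and $\phi=1$, every limit point therefore satisfies $\Lambda(1)\ge E|G|^\alpha$. Together with (3.12), which did not use (3.4), this proves necessity in both parts.

Conversely, under (3.13) the part of $\Gamma_{n,1}$ coming from $|G_t|>K$ has mass tending to $E[|G|^\alpha;|G|>K]$. By stationarity the same holds on every block of $n$ consecutive times. Letting $K\to\infty$ gives statement (b) of Theorem 3.7. The converse in (i) follows from Corollary 3.2 and Remark 3.3. □

**Remark 3.9.** Without (3.4), the second requirement in Theorem 3.7(a) cannot simply be omitted. Take $Y$ symmetric with $E|Y|^\alpha<\infty$, and an independent i.i.d. sequence $(G_t)$ with $P(G>x)=x^{-\alpha}$ for $x\ge1$. Then $S_{[n\cdot]}/n^{1/\alpha}$ has a stable limit, but $\max_{t\le n}G_t/n^{1/\alpha}$ does not vanish.

## 4. Gaussian quasi maximum likelihood estimation for GARCH processes

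Consider a stationary GARCH process with innovations $(Z_t)$, where $EZ_1=0$ and $EZ_1^2=1$. Let $\theta_0$ be the true parameter and $\hat\theta_n$ the estimator defined in [16], Section 4.1. We assume conditions C.3–C.5 of [16]:

- $P(|Z_1|\le t)=o(t^\mu)$ as $t\downarrow0$, for some $\mu>0$;
- $\theta_0$ is an interior point of the parameter set;
- the two GARCH polynomials have no common root.

Let $G_t$ be the gradient of the logarithm of the conditional variance at $\theta_0$. This sequence is predictable, stationary and ergodic, and has all moments. The matrix $\Sigma=EG_1G_1^T$ is invertible; see [2].

**Corollary 4.1.** *Suppose that $a_n^{-1}\sum_{t\le n}(Z_t^2-1)$ has a nonconstant $\alpha$-stable limit with exponent $\psi_Y$, where $\alpha\in(1,2]$. Then*

$$na_n^{-1}(\hat\theta_n-\theta_0)\xrightarrow{d}D,\qquad Ee^{i(u,D)}=\exp\{E\psi_Y((u,\Sigma^{-1}G_1))\}.$$

*Proof.* The variable $Z_1^2$ is nonconstant and has a moment of order greater than one. Under these conditions and C.3–C.5, Proposition 4.3 of [16] states that $S_n/a_n\xrightarrow{d}\xi$ implies $na_n^{-1}(\hat\theta_n-\theta_0)\xrightarrow{d}\Sigma^{-1}\xi$. Here $S_n$ is (1.1) with $Y_t=Z_t^2-1$. Since $G_1$ has all moments, Corollary 3.2 applies. □

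The stable limit of this estimator is due to Hall and Yao [11]. Compared with Theorem 4.4 of [16], this derivation needs no density for $Z_1$ and no verification of mixing, and it identifies the limit.

## 5. Verification of necessity in Theorem 3.5

Taking $(G_t)$ i.i.d. shows that $X\in\mathrm{DA}(\alpha)$ is necessary, so we assume it. In each construction below, given all other variables, the $X_t$ are independent with laws $\kappa(G_t,\cdot)$. We take $\mathcal F_t$ to be generated by the whole sequence $(G_s)$ and by $X_1,\dots,X_t$.

Define

$$\eta_x(g)=\int h(y/x)\,\kappa(g,dy),\qquad M(x)=H|\eta_x-H\eta_x|.$$

If $M(x)=O(Q(x))$, then (2.1) with $x=a_n/|u|$ gives

$$\limsup_nH|\Delta_{n,u}|\le\limsup_nn\big(M(a_n/|u|)+6Q(a_n/|u|)\big)\le C|u|^\alpha. \tag{5.1}$$

With $f_{n,u}$ as in (3.5), it suffices to treat three cases.

- **Case I.** $\limsup_{x\to\infty}M(x)/Q(x)=\infty$.
- **Case II.** Relation (5.1) holds, but $\{f_{n,u_0}\}_n$ is not uniformly integrable for some $u_0$.
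- **Case III.** Relation (5.1) holds and $\{f_{n,u}\}_n$ is uniformly integrable for all $u$, but $\{f_{n,u_0}\}_n$ is not relatively compact for some $u_0$.

We construct an absolutely regular counterexample in Cases I and II, and an ergodic one in Case III.

### 5.1. A lemma on types

Let $\Phi_\theta(z)$ denote one of the two families

$$\exp\{(e^{\theta z}-1-\theta z)/\theta\},\qquad\cosh(\theta z),\qquad\theta\in[1/2,1].$$

**Lemma 5.1.** *Let $n_k\to\infty$, and let $z_k(u)$ be complex numbers with $\limsup_k|z_k(u)|\le C|u|^\alpha$. Suppose that $z_k(u)\to0$ along even $k$ for each $u$, and that $\liminf|z_k(u_0)|>0$ along odd $k$. Let $\theta_k$ maximize $\big||\Phi_\theta(z_k(u_0))|-1\big|$ over $\theta\in[1/2,1]$. If, for all $u$,*

$$E\exp\{i(u,S_{n_k}-n_kb_{n_k})/a_{n_k}\}=e^{\psi(u)}\Phi_{\theta_k}(z_k(u))+o(1), \tag{5.2}$$

*then $(S_n)$ has no limit law.*

*Proof.* For $z\ne0$, the real analytic function $\theta\mapsto|\Phi_\theta(z)|^2$ is not identically $1$. For the first family, this would require $\operatorname{Re}z^2=\operatorname{Re}z^3=0$. For the second, with $z=x+iy$, the function is $(\cosh2\theta x+\cos2\theta y)/2$, whose coefficient of $\theta^4$ is positive. By compactness, $|\Phi_{\theta_k}(z_k(u_0))|$ stays away from $1$ along large odd $k$.

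Along even $k$, the normalized sums converge to $\xi$. Along odd $k$ they are tight, since $\Phi_\theta(z)=1+O(|z|^2)$ near $0$, uniformly in $\theta$. A subsequential limit has characteristic function $e^{\psi(u)}W(u)$, where $W(u)=1+O(|u|^{2\alpha})$ as $u\to0$ and $|W(u_0)|\ne1$.

This limit is nonconstant, because $\operatorname{Re}\psi$ is nonzero and homogeneous of degree $\alpha$. If it had the type of $\xi$, then $\log|W|$ would be a multiple of $\operatorname{Re}\psi$. The bound at the origin would force this multiple to be zero, contradicting $|W(u_0)|\ne1$. □

### 5.2. An absolutely regular construction

We will choose integers $n_k$ inductively so that

$$n_0=1,\qquad\epsilon_k=4^{-k-1}/n_{k-1},\qquad n_k\ge\epsilon_k^{-3}.$$

We will also choose numbers $\theta_k\in[1/2,1]$ and measurable functions $w_k\ge0$ on $\mathbb E$, $k\ge1$, with

$$\sum_{k\ge1}w_k\le1/2,\qquad\epsilon_k\le Hw_k\le2\epsilon_k.$$

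Put $w_0=1-\sum_{k\ge1}w_k$. For $j\ge0$ let $\pi_j=Hw_j$, $H_j=w_jH/\pi_j$ and $\bar\pi_j=\pi_0+\dots+\pi_j$. Then

$$H=\sum_j\pi_jH_j,\qquad n_k\pi_k\to\infty,\qquad n_k\sum_{j>k}\pi_j\to0. \tag{5.3}$$

Let $\ell_k=\lceil\theta_kn_k\pi_k\rceil\le n_k$ and $\rho_k=\pi_k/\bar\pi_k$. Define $p_k$ by $1-(1-p_k)^{\ell_k}=\rho_k$. Independently for all $k\ge1$ and $s\in\mathbb Z$, declare $s$ a *$k$-start* with probability $p_k$. Call $t$ *$k$-covered* if $(t-\ell_k,t]$ contains a $k$-start. This event has probability $\rho_k$, and $\sum_k\rho_k<\infty$.

Let $J_t$ be the largest $j$ for which $t$ is $j$-covered, or $0$ if there is none. Define $J_t^{(k)}$ in the same way, using only $j\le k$. Since $1-\rho_j=\bar\pi_{j-1}/\bar\pi_j$,

$$P(J_t=j)=\pi_j,\qquad P(J_t^{(k)}=j)=\pi_j/\bar\pi_k\quad(j\le k).$$

Given $(J_t)$, draw the $G_t$ independently with laws $H_{J_t}$. Then $(G_t)$ is stationary with marginal law $H$.

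Erasing all starts at sites $s\le0$ makes $(J_t)_{t\ge r}$ independent of $(J_t)_{t\le0}$. It changes $(J_t)_{t\ge r}$ with probability at most $\sum_{k:\ell_k>r}\rho_k$, which tends to $0$ as $r\to\infty$. Hence $(J_t)$ is absolutely regular, and so is $(G_t)$.

From now on $n=n_k$ and $k\to\infty$. Let $\nu_k$ be the number of $k$-starts in $[1,n]$, and $N_k$ the number of $k$-covered times in $[1,n]$. The variable $\nu_k$ is binomial with $np_k\sim1/\theta_k$. We have $N_k=\ell_k\nu_k$ unless a start lies within $\ell_k$ of an endpoint, or two starts in $[1,n]$ lie within $\ell_k$ of each other. Thus

$$P(N_k\ne\ell_k\nu_k)=O(\ell_kp_k+n\ell_kp_k^2)\to0. \tag{5.4}$$

By (5.3), with probability tending to one, $J_t=J^{(k)}_t$ for all $1\le t\le n$. For a function $e$ on $\{0,1,\dots\}$, put $\bar e=Ee(J_0^{(k-1)})$. On this event,

$$\sum_{t\le n}e(J_t)=(n-N_k)\bar e+N_ke(k)+R_k, \tag{5.5}$$

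where $R_k$ is the sum of $e(J_t^{(k-1)})-\bar e$ over the times in $[1,n]$ that are not $k$-covered. The sequence $(J_t^{(k-1)})$ is independent of the $k$-starts, and its terms at distance at least $n_{k-1}$ are independent. Therefore

$$E|R_k|^2\le2n\,n_{k-1}E|e(J_0^{(k-1)})|^2. \tag{5.6}$$

*Case I.* Choose $x_k$ inductively so that $n_k=[1/Q(x_k)]$ and $M(x_k)/Q(x_k)$ are both at least $\epsilon_k^{-3}$. Some coordinate $\eta^{(i)}$ of $\eta_{x_k}$ satisfies $H|\eta^{(i)}-H\eta^{(i)}|\ge M(x_k)/d$. Put

$$B_k=\{\eta^{(i)}>H\eta^{(i)}\},\qquad w_k=\epsilon_k(1+1_{B_k}-H(B_k)).$$

Take $\theta_k=1$ for odd $k$ and $\theta_k=1/2$ for even $k$. With $e(j)=H_j\eta_{x_k}$, we have

$$|e(k)-H\eta_{x_k}|\ge M(x_k)/(2d).$$

On the other hand, $|e(j)|\le1$ and

$$e(k)-H\eta_{x_k}=\bar\pi_{k-1}(e(k)-\bar e)+\sum_{j>k}\pi_j(e(k)-e(j)).$$

By (5.3), it follows that for large $k$

$$\gamma_k:=\ell_k|e(k)-\bar e|\ge\epsilon_k^{-2}/(8d)-1.$$

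In particular $\gamma_k/\sqrt{n_{k-1}}\to\infty$.

The difference $S_n/x_k-\sum_{t\le n}e(J_t)$ is bounded in probability. Indeed, given $(J_t)$, the terms $h(X_t/x_k)-e(J_t)$ are independent and centered, so their sum has second moment at most $nQ(x_k)\le1$. The number of nonzero terms $X_t/x_k-h(X_t/x_k)$ has mean at most $1$. Their size is tight, because

$$P\Big(\max_{t\le n}|X_t|>Rx_k\Big)\le nQ(Rx_k)\to R^{-\alpha}.$$

By Jensen's inequality and $\bar\pi_{k-1}\ge1/2$, we have $E|e(J_0^{(k-1)})|^2\le2Q(x_k)$. So $E|R_k|^2\le4n_{k-1}$ by (5.6). Now (5.4) and (5.5) give

$$\gamma_k^{-1}(S_n/x_k-n\bar e)=\nu_kv_k+o_P(1)$$

with deterministic unit vectors $v_k$.

Along suitable subsequences of odd and even $k$, the limits are Poisson variables with means $1$ and $2$, multiplied by unit vectors. Their largest atoms have the different masses $e^{-1}$ and $2e^{-2}$. Hence they are of different types, and there is no limit law.

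*Case II.* The sequence $(f_{n,u_0})$ is bounded in $L^1(H)$ but is not uniformly integrable. So there is $\delta>0$ with the following property. For every $\epsilon>0$, there are arbitrarily large $n$ and sets $A$ with $H(A)<\epsilon$ and $|H(f_{n,u_0}1_A)|\ge\delta$. To obtain this form, restrict $f_{n,u_0}$ to one of four sectors of the complex plane.

For odd $k$, choose such $n_k\ge\epsilon_k^{-3}$ and $A_k$ with $\epsilon=\epsilon_k$. For even $k$, take any $n_k\ge\epsilon_k^{-3}$ and $A_k=\varnothing$. Set

$$A_k'=A_k\setminus\bigcup_{j>k}A_j,\qquad w_k=\epsilon_k+\tfrac141_{A_k'},\qquad z_k(u)=H(w_kf_{n_k,u}).$$

The sets $A_k'$ are disjoint, so the requirements on $w_k$ hold.

By (3.5) and (5.1), $\limsup|z_k(u)|\le C|u|^\alpha$. Along even $k$ we have $z_k(u)\to0$. Since $|f_{n,u}|\le2n$ and $n_k\sum_{j>k}\epsilon_j\to0$, we have $\liminf|z_k(u_0)|\ge\delta/4$ along odd $k$. Choose $\theta_k$ as in Lemma 5.1, for the first family.

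Fix $u$ and put $e(j)=H_jf_{n,u}/n$. The left-hand side of (5.2) equals $E\prod_{t\le n}(1+e(J_t))$. For $j\le k$ we have $|e(j)|\le C/(n\epsilon_k)$, with $C$ depending on $u$. By (2.2), the product equals $\exp\sum_te(J_t)+o_P(1)$. By (5.6),

$$E|R_k|^2\le Cn_{k-1}/(n\epsilon_k^2)\le Cn_{k-1}\epsilon_k\to0.$$

Furthermore, by (5.3) and (5.4),

$$n\bar e=\bar\pi_{k-1}^{-1}\Big(Hf_{n,u}-z_k(u)-\sum_{j>k}H(w_jf_{n,u})\Big)=\psi(u)-z_k(u)+o(1),$$

$$N_ke(k)=\theta_k\nu_kz_k(u)+o_P(1),\qquad N_k/n\xrightarrow{P}0.$$

Hence (5.5) gives

$$\sum_{t\le n}e(J_t)=\psi(u)-z_k(u)+\theta_k\nu_kz_k(u)+o_P(1).$$

Since $\operatorname{Re}e(j)\le0$ and $\operatorname{Re}z_k(u)\le0$, the exponentials are bounded, and we may take expectations. The binomial generating function gives

$$Ee^{\theta_k\nu_kz_k(u)}=\exp\{(e^{\theta_kz_k(u)}-1)/\theta_k\}+o(1).$$

This proves (5.2), and Lemma 5.1 completes Case II.

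### 5.3. An ergodic construction

In Case III there is $\delta>0$ such that, for every finite partition $\mathcal P$ of $\mathbb E$,

$$\limsup_nH|f_{n,u_0}-H(f_{n,u_0}\mid\mathcal P)|>\delta. \tag{5.7}$$

Otherwise the bounded sequence $(f_{n,u_0})$ would be totally bounded.

Start with $n_0=2$ and the trivial partition $\mathcal P_0$. Given $n_{k-1}$ and $\mathcal P_{k-1}$, let $\lambda_{k-1}$ be the smallest positive mass of a cell of $\mathcal P_{k-1}$. Choose

$$n_k\ge k\,n_{k-1}^2/\lambda_{k-1}^2$$

such that the integral in (5.7) exceeds $\delta$ for $n=n_k$ and $\mathcal P=\mathcal P_{k-1}$.

The real or the imaginary part of $f_{n_k,u_0}-H(f_{n_k,u_0}\mid\mathcal P_{k-1})$ has $L^1$ norm greater than $\delta/2$. Let $s_k$ be its sign. Put

$$w_k=\tfrac12\big(s_k-H(s_k\mid\mathcal P_{k-1})\big)\ \text{ for odd }k,\qquad w_k=0\ \text{ for even }k.$$

Then $|w_k|\le1$ and $H(w_k\mid\mathcal P_{k-1})=0$.

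The numbers $z_k(u)=H(w_kf_{n_k,u})$ satisfy $|z_k(u)|\le H|\Delta_{n_k,u}|$, and $|z_k(u_0)|\ge\delta/4$ for odd $k$. So the hypotheses on $z_k$ in Lemma 5.1 hold. Choose $\theta_k$ as in that lemma, for the second family.

The map $u\mapsto f_{n_k,u}$ is continuous into $L^1(H)$. We can therefore choose a finite refinement $\mathcal P_k$ of $\mathcal P_{k-1}$ for which $w_k$ is measurable and

$$\sup_{|u|\le k}H|f_{n_k,u}-H(f_{n_k,u}\mid\mathcal P_k)|\le1/k. \tag{5.8}$$

Let $(\sigma_t^{(k)})_t$, $k\ge1$, be independent stationary Markov chains on $\{-1,1\}$, where the $k$th chain switches with probability $n_k^{-2}$. Given these chains, and independently for different $t$, choose nested cells $C_t^{(k)}\in\mathcal P_k$ successively. A cell $c\subset C_t^{(k-1)}$ is chosen with probability

$$H(c\mid C_t^{(k-1)})\big(1+\theta_k\sigma_t^{(k)}w_k(c)\big).$$

The sign $\sigma_t^{(k)}$ is symmetric and independent of $C_t^{(k-1)}$, so $P(C_t^{(k)}=c)=H(c)$.

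Draw $G_t$ from the regular conditional distribution of $H$ given the sequence of cells $(C_t^{(k)})_k$. Then $G_t\sim H$, and $G_t\in C_t^{(k)}$ for all $k$ almost surely. The sequence $(G_t)$ is a factor of a product of mixing systems, so it is stationary and ergodic.

Fix $u$, and write $n=n_k$ and $f=f_{n,u}$. By (5.8), in the average $n^{-1}\sum_{t\le n}f(G_t)$ we may replace $f$ by $H(f\mid\mathcal P_k)$, with an error $o_P(1)$. These conditional expectations are uniformly integrable. Given the chains and the cells of lower levels, the cells $C_t^{(k)}$ are independent. Truncation and Chebyshev's inequality therefore give

$$\frac1n\sum_{t\le n}f(G_t)=\frac1n\sum_{t\le n}\Big[U(C_t^{(k-1)})+\theta_k\sigma_t^{(k)}U'(C_t^{(k-1)})\Big]+o_P(1),$$

where $U=H(f\mid\mathcal P_{k-1})$ and $U'=H(w_kf\mid\mathcal P_{k-1})$.

Both functions are bounded by $C/\lambda_{k-1}$. The first $k-1$ chains together form a reversible chain whose nontrivial eigenvalues lie in $[0,1-2n_{k-1}^{-2}]$. Hence the time averages of $U$ and $U'$ have variance at most

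$$Cn_{k-1}^2/(n\lambda_{k-1}^2)\le C/k.$$

Their means are $Hf$ and $z_k(u)$. The chain $\sigma^{(k)}$ is constant on $[1,n]$ with probability at least $1-1/n$. Consequently

$$\frac1n\sum_{t\le n}f(G_t)=\psi(u)+\theta_k\sigma_1^{(k)}z_k(u)+o_P(1).$$

The left-hand side of (5.2) equals $E\prod_{t\le n}(1+f(G_t)/n)$. By (2.2), (3.6) and bounded convergence, it equals

$$e^{\psi(u)}\cosh(\theta_kz_k(u))+o(1).$$

Lemma 5.1 shows that there is no limit law. This completes the proof of Theorem 3.5. □

## References

[1] Bartkiewicz, K., Jakubowski, A., Mikosch, T. and Wintenberger, O. (2011). Stable limits for sums of dependent infinite variance random variables. *Probab. Theory Related Fields* **150** 337–372.

[2] Berkes, I., Horváth, L. and Kokoszka, P. (2003). GARCH processes: structure and estimation. *Bernoulli* **9** 201–227.

[3] Billingsley, P. (1968). *Convergence of Probability Measures.* Wiley.

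[4] Bingham, N. H., Goldie, C. M. and Teugels, J. L. (1987). *Regular Variation.* Cambridge Univ. Press.

[5] Bradley, R. C. (2007). *Introduction to Strong Mixing Conditions.* Kendrick Press.

[6] Breiman, L. (1965). On some limit theorems similar to the arc-sin law. *Theory Probab. Appl.* **10** 323–331.

[7] Denisov, D. and Zwart, B. (2007). On a theorem of Breiman and a class of random difference equations. *J. Appl. Probab.* **44** 1031–1046.

[8] Durrett, R. and Resnick, S. I. (1978). Functional limit theorems for dependent variables. *Ann. Probab.* **6** 829–846.

[9] El Machkouri, M., Jakubowski, A. and Volný, D. (2020). Stable limits for Markov chains via the Principle of Conditioning. *Stochastic Process. Appl.* **130** 1853–1878.

[10] Feller, W. (1971). *An Introduction to Probability Theory and Its Applications* **II**, 2nd ed. Wiley.

[11] Hall, P. and Yao, Q. (2003). Inference in ARCH and GARCH models with heavy-tailed errors. *Econometrica* **71** 285–317.

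[12] Jacobsen, M., Mikosch, T., Rosiński, J. and Samorodnitsky, G. (2009). Inverse problems for regular variation of linear filters, a cancellation property for σ-finite measures and identification of stable laws. *Ann. Appl. Probab.* **19** 210–242.

[13] Jakubowski, A. (1986). Principle of conditioning in limit theorems for sums of random variables. *Ann. Probab.* **14** 902–915.

[14] Jakubowski, A. (2012). Principle of conditioning revisited. *Demonstratio Math.* **45** 325–336.

[15] Kallenberg, O. (2002). *Foundations of Modern Probability*, 2nd ed. Springer.

[16] Mikosch, T. and Straumann, D. (2006). Stable limits of martingale transforms with application to the estimation of GARCH parameters. *Ann. Statist.* **34** 493–522.

[17] Rootzén, H. (1980). On the functional central limit theorem for martingales, II. *Z. Wahrsch. Verw. Gebiete* **51** 79–93.

[18] Rvačeva, E. L. (1962). On domains of attraction of multi-dimensional distributions. *Select. Transl. Math. Statist. Probab.* **2** 183–205.

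[19] Surgailis, D. (2008). A quadratic ARCH(∞) model with long memory and Lévy stable behavior of squares. *Adv. in Appl. Probab.* **40** 1198–1222.

[20] Tyran-Kamińska, M. (2010). Convergence to Lévy stable processes under some weak dependence conditions. *Stochastic Process. Appl.* **120** 1629–1650.
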